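\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\rH}{\widetilde H}
\newcommand{\trop}{\textnormal{trop}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pr}{pr}

\begin{document}
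\setcounter{tocdepth}{1}
\title{Higher connectivity of the universal tropical Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The universal tropical Jacobian $P^{\trop}_{d,g}$ is known to be connected in codimension $1$. We prove that it is simply connected in codimension $2$ and that its link is $2$-connected, which is optimal for infinitely many genera. We then determine the connectivity of the link up to an absolute constant factor, in every degree $d$, for every odd genus and almost every even genus. The answer is an explicit arithmetic function of $d$ and $g$. The connectivity is always $O(\log^2g)$. The homotopy type of the link depends on $d$, although its rational homology does not.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A tropical moduli space records how the boundary strata of a compactified moduli space fit together. The basic example is $M_g^{\trop}$, which describes the boundary of the moduli space of stable curves \cite{ACP}. The rational homology of its link $\Delta_g$ is the top weight cohomology of $M_g$ \cite{CGP1}. The integral topology is harder to reach. Allcock, Corey and Payne \cite{AlCP} proved that $\Delta_g$ is simply connected and found torsion in the homology of $\Delta_4$.

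For line bundles of degree $d$, the classical compactification is Caporaso's \cite{C}. Its tropical counterpart $P^{\trop}_{d,g}$ was constructed by Abreu, Andria, Pacini and Taboada \cite{AAPT}, following the pointed case \cite{AP}. Their main theorem \cite[Proposition 6.14 and Theorem 6.15]{AAPT} says that $P^{\trop}_{d,g}$ is a generalized cone complex of pure dimension $4g-3$, connected in codimension $1$, whose fiber over a stable tropical curve $X$ is $\Pic^d(X)/\Aut(X)$. For nondegenerate polarizations, Melo, Molcho, Ulirsch and Viviani \cite{MMUV} identified it with the cone complex of the compactified universal Jacobian. These works do not treat its homotopy groups or the torsion in its homology. This paper asks how connected $P^{\trop}_{d,g}$ really is.

\subsection{Outline of the results}

Throughout, $g\ge2$ and $d\in\Z$. We let $L_{d,g}\subset P^{\trop}_{d,g}$ be the link, that is, the locus of curves of total length $1$. The case $k=0$ of our first result is the connectedness theorem of \cite{AAPT}.

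\begin{Thm*}[\ref{thm:codim}, \ref{thm:two} and \ref{exa:three}]
For $k=0,1$, the complement in $P^{\trop}_{d,g}$ of any closed union of cones of codimension at least $k+2$ is $k$-connected. The link $L_{d,g}$ is $2$-connected, and $\pi_3(L_{0,g})\neq0$ for infinitely many $g$.
\end{Thm*}

Since $\Delta_g$ is a retract of $L_{0,g}$, it is $2$-connected as well. To go further, for a prime $p$ we set
\[
h_p(d,g)=\min\{i;\ \rH_i(L_{d,g},\F_p)\ne0\},\qquad h(d,g)=\min_p h_p(d,g).
\]
By the Hurewicz theorem, the first nonzero homotopy group of $L_{d,g}$ is in degree $h(d,g)$.

\begin{Def}\label{def:sig}
A \emph{$p$-signature} for $(d,g)$ consists of integers $n,a\ge0$ and $n\ge r_1\ge\dots\ge r_s\ge1$ such that
\begin{equation}\label{eq:sig}
g-1=Ap^n-\sum_{i=1}^sp^{n-r_i}\qquad\text{and}\qquad p^{n-r}\mid d.
\end{equation}
Here $A:=a+s-1$ and $r:=r_1$, with $r:=0$ if $s=0$. The \emph{cost} of the signature is $a+\sum r_i$. We let $c_p(d,g)$ be the least cost of a $p$-signature, and $c_p^+(d,g)$ the least cost of one with $a\ge1$. We put $c(d,g)=\min_pc_p(d,g)$.
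\end{Def}

We always have $c_p^+\le pc_p$, and $c_p^+=c_p$ unless $p-1$ divides $g$.

\begin{Thm*}[\ref{thm:main}]
There is an absolute constant $C$ such that, for all $p$, $d$ and $g$,
\[
c_p(d,g)-2\le h_p(d,g)\le C\,c_p^+(d,g).
\]
Moreover,
\[
\tfrac12\,c(d,g)\le h(d,g)\le C\,c(d,g)
\]
for all $d$, if $g$ is odd or if $g$ is even and lies outside a set of density zero.
\end{Thm*}

It follows that $h(d,g)=O(\log^2g)$ for all $d$ and $g$, and that for each fixed $p$ the number $h_p(d,g)$ has order exactly $\log^2g$ for almost all $g$. The degree matters: for $g=2^e+1$, the number $h_2(0,g)$ is bounded, while $h_2(1,g)$ has order $e^2$ (Corollary \ref{cor:arith}). This contrasts with the independence of the degree proved in \cite{PPSW} for the rational cohomology of fine compactified universal Jacobians. The even genera that we do not settle are discussed in Section \ref{sec:final}.

The proofs start by replacing divisor classes with flows, a description that goes back in substance to \cite{OS} and \cite{MZ}. This turns $P^{\trop}_{d,g}$, away from an acyclic locus, into the quotient of a flat torus bundle over Outer space. Its mod $p$ homology is then controlled by the fixed loci of finite $p$-subgroups of $\Out(F_g)$. We show that only the groups described by a $p$-signature contribute, and we construct cycles that realize the contribution.

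Several ideas come from elsewhere. The use of Armstrong's theorem follows an argument of Putman in \cite{AlCP}. Cancelling cells by inserting a canonical edge is a technique of \cite{CGP2}. Proposition \ref{prop:good} is an analogue for graphs of a theorem of Arone, Dwyer and Lesh on partition complexes \cite{ADL}. Fixed loci in Outer space were studied in \cite{KV}, and Jensen \cite{J} used graphs with $p$-symmetry to find torsion in the moduli space of based graphs. Our cycles are equivariant versions of the planar weight system \cite{BN}.

\section{Preliminaries}

We fix a prime $p$. Homology has coefficients in $\F_p$ unless otherwise stated. Borel--Moore homology is denoted by $H^{BM}$.

\subsection{Graphs and Outer space}

A stable weighted graph is \emph{pure} if all its weights vanish. An \emph{expansion} is the inverse of the contraction of a forest.

Let $\X$ be Outer space, the space of marked pure metric graphs of genus $g$ and total length $1$. It is contractible \cite{CuV}, and it is a union of open simplices of a simplicial complex $S$. The virtually torsion-free group $\OO:=\Out(F_g)$ acts on $S$, and the stabilizer of the simplex of a marked pure graph $\Gamma$ is $\Aut(\Gamma)$. The link of a simplex of $\X$ of codimension $k$ has the homotopy type of a wedge of $(k-1)$-spheres \cite{V}.

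A \emph{ribbon structure} on a graph is a cyclic order of the half-edges at each vertex. We use the following standard facts (see \cite{CoV}, \cite{BN}). If all valences of a connected graph $\Gamma$ are $1$ or $3$, a ribbon structure orients $\R^{E(\Gamma)}\oplus H_1(\Gamma,\R)$. Reversing the cyclic order at one trivalent vertex reverses this orientation. The two ribbon expansions of a $4$-valent ribbon vertex induce opposite orientations on their common face.

By Whitney's theorem, a $3$-connected trivalent planar graph has exactly two ribbon structures of genus $0$, and they are mirror images. The same holds for the theta graph.

\subsection{Group actions}

\begin{Lem}\label{lem:bredon}
Let $H$ be a virtually torsion-free group and $Y$ a pointed $H$-CW complex with finite stabilizers away from the base point. If $\rH_i(Y^Q)=0$ for all $i\le\delta$ and all finite $p$-subgroups $Q\subset H$, then $\rH_i(Y/H)=0$ for $i\le\delta$.
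\end{Lem}

\begin{proof}
Take a torsion-free normal subgroup of finite index, and the preimage of a Sylow $p$-subgroup of the quotient. By the transfer we may replace $H$ with this preimage, so that all finite subgroups are $p$-groups. Now $Q\mapsto\wt C_*(Y^Q)$ is a nonnegative complex of projective functors on the orbit category of finite subgroups, exact in degrees $\le\delta$. Hence it has a contraction in these degrees. So does its colimit $\wt C_*(Y/H)$.
\end{proof}

Let $V$ be an $\F_p$-vector space of dimension $\rho\ge1$. By the Solomon--Tits theorem, the poset of its proper nonzero subspaces has reduced homology only in degree $\rho-2$. This homology is the Steinberg module $\St(V)$, of dimension $p^{\binom\rho2}$. An ordered basis defines an element of $\St(V)$, its \emph{apartment}, which is the signed sum of the complete flags obtained by reordering the basis.

Let $G\ne1$ be a finite $p$-group with Frattini subgroup $\Phi(G)$, and put $V=G/\Phi(G)$. Let $E$ be the homotopy colimit of the free contractible $V/W$-spaces $E(V/W)$ over the proper subspaces $W\subset V$. Then $E^G$ is empty and $E^Q$ is contractible for every proper subgroup $Q$. We let $\wt E$ be the cofiber of $E_+\to S^0$ and define
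\[
M_k(G):=\rH_k(\wt E/G).
\]
The group $\Aut(G)$ acts on $M_k(G)$.

\begin{Lem}\label{lem:M}
Let $\rho=\dim V$. The following properties hold.
\begin{enumerate}
\item For pointed $G$-CW complexes $Y$ there is a natural map $\rH_*(Y/G)\to\rH_*(Y^G)\otimes M_*(G)$, compatible with automorphisms of $G$. It is onto in degree $\delta$ if $\rH_i(Y^Q)=0$ for all $i<\delta$ and all proper subgroups $Q$.
\item There is an $\Aut(G)$-equivariant map $M_k(G)\to\St(V)\otimes H_{k-\rho}(BV)$. For any basis of $V$, the image of $M_*(G)$ contains the tensor product of its apartment with any cross product $t_1\times\dots\times t_\rho$ of classes $t_j\in H_*(B\Z/p)$ of positive degrees.
\item If $\rho=2$, then $M_3(G)\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The inclusion $Y^G\wedge\wt E\to Y\wedge\wt E$ is a $G$-equivalence. Item (1) follows from the cofibration $Y\wedge E_+\to Y\to Y\wedge\wt E$ and Lemma \ref{lem:bredon}.

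The space $\wt E/G$ is the homotopy colimit of $B(V/W)$ over all subspaces $W$, modulo the one over proper subspaces. Filter it by $u=\dim V/W$. The $u$-th quotient has homology $\bigoplus_W\St(V/W)\otimes H_{*-u}(B(V/W))$. Projection to the last quotient is the map in (2). Restricting the homotopy colimits to coordinate subspaces gives a map $\bigwedge_j\Sigma B\Z/p\to\wt E/G$, which produces the stated classes.

If $\rho=2$, the last quotient has $\dim H_3=2p$, while the previous term of the filtration has $\dim H_2\le p+1$. This proves (3).
\end{proof}

\section{Flows on tropical curves}

Let $\Gamma$ be a stable weighted graph of genus $g$, with canonical polarization
\[
\mu(v)=d\,\frac{2w(v)-2+\val(v)}{2g-2}.
\]
Put $\T=\R/\Z$. A \emph{flow} on $\Gamma$ is an element of
\[
T(\Gamma):=\{\theta\in C_1(\Gamma,\T);\ \partial\theta=\mu\bmod\Z\}.
\]
This is a torsor under $H_1(\Gamma,\T)$. A specialization $\Gamma\to\Gamma'$ induces a map $T(\Gamma)\to T(\Gamma')$ by forgetting the contracted edges. It is bijective if a forest is contracted.

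Let $\mathcal F$ be the quotient of $\coprod_\Gamma\R_{\ge0}^{E(\Gamma)}\times T(\Gamma)$ in which $(\ell,\theta)$ is identified with its image under every specialization that contracts only edges of length $0$. It is the cone over a compact Hausdorff space.

\begin{Prop}\label{prop:flow}
There is a homeomorphism $P^{\trop}_{d,g}\to\mathcal F$ over $M_g^{\trop}$.
\end{Prop}

\begin{proof}
By \cite[Theorem 5.9 and Proposition 6.14]{AAPT}, the points of $P^{\trop}_{d,g}$ are the isomorphism classes of pairs $(X,[\D])$, with $X$ stable of genus $g$ and $[\D]\in\Pic^d(X)$.

Given $\D$, there is a piecewise linear function $f$ with real slopes, unique up to a constant, such that $\Div(f)=\mu-\D$. Along an edge of the stable model the slope of $f$ is constant modulo $\Z$, and these slopes form a flow. Two divisors give the same flow if and only if their functions differ by one with integer slopes, that is, if and only if they are equivalent. Every flow occurs: take $f$ vanishing at the vertices, with slopes in the prescribed classes. We obtain a bijection that commutes with scaling.

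Each cone of $P^{\trop}_{d,g}$ is a quotient of the orthant of metrics on a subdivided graph carrying a fixed divisor $D$. The slopes of $f$ form the unique real chain $\theta$ with $\partial\theta=\mu-D$ such that $\sum_{e\in\gamma}\pm\ell(e)\theta(e)=0$ on every cycle $\gamma$. They are bounded by $\sum_v|\mu(v)-D(v)|$. When the metrics converge, any limit of these chains satisfies the same equations on the contracted graph. Hence the bijection is continuous. As the links are compact Hausdorff, it is a homeomorphism.
\end{proof}

The tori $T(\Gamma)$ form a flat bundle over $\X$, which is trivial because $\X$ is contractible. So $\OO$ acts by affine maps on a single $g$-dimensional torus $T$, and the open locus of pure curves in $P^{\trop}_{d,g}$ is
\[
Y=(\R_{>0}\times\X\times T)/\OO.
\]
We define the pointed $\OO$-complexes
\[
Z:=S/(S\setminus\X),\qquad K:=Z\wedge T_+.
\]

\begin{Lem}\label{lem:weights}
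With any coefficients, $\rH_i(L_{d,g})\cong H^{BM}_{i+1}(Y)\cong\rH_i(K/\OO)$.
\end{Lem}

\begin{proof}
It suffices to show that the complement of $Y$ has no Borel--Moore homology. A \emph{tail} is an edge ending at a vertex of weight $1$ and valence $1$. A graph that is not pure has a unique maximal expansion $\Gamma$ by tails, and $\Gamma$ has at least one tail.

Filter the complement of $Y$ by the number of edges that are not tails. The strata are $(\R_{>0}^{E'}\times\R_{\ge0}^{E''}\times T(\Gamma))/\Aut(\Gamma)$, where $E''$ is the set of tails of $\Gamma$ and $E'$ the set of the other edges. The length of the shortest tail splits off a factor $\R_{\ge0}$, so each stratum has no Borel--Moore homology.
\end{proof}

\begin{Rem}
The action of $\Aut(X)$ on the torus in the fiber of \cite{AAPT} is affine and need not have a fixed point. This is the source of all dependence on $d$. Multiplication by $2g-2$ maps the torus of degree $d$ equivariantly onto that of degree $0$ by a finite covering. Hence the rational homology of $L_{d,g}$ is independent of $d$.
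\end{Rem}

\begin{Lem}\label{lem:top}
We have $h_p(d,g)\le4g-4$.
\end{Lem}

\begin{proof}
Sum the cells $\R_{>0}^{E(\Gamma)}\times T(\Gamma)$ over the trivalent ribbon graphs of genus $0$, with their orientations and with weights inverse to their numbers of automorphisms. This is a rational Borel--Moore cycle of top dimension in $Y$. Its coefficient at the theta graph, or at a $3$-connected planar graph, is nonzero: the number of vertices is even, so the two mirror structures give the same orientation. Thus $H_{4g-4}(L_{d,g},\Z)$ has positive rank.
\end{proof}

\section{Connectivity in low degrees}

\begin{Thm}\label{thm:codim}
Let $k\in\{0,1\}$. The complement $U$ in $P^{\trop}_{d,g}$ of a closed union of cones of codimension at least $k+2$ is $k$-connected.
\end{Thm}

\begin{proof}
Every point of $P^{\trop}_{d,g}$ has arbitrarily small neighborhoods that meet $Y$ in a nonempty connected set. Indeed, the pure curves near a point over $\Gamma$ arise by inserting short graphs at the vertices. Shrinking spanning trees of these graphs leads to the connected set of curves with $w(v)$ short loops at each vertex $v$. It therefore suffices to prove that $U\cap Y$ is $k$-connected.

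Let $\wt\OO$ be the group of lifts of $\OO$ to the universal cover $\R^g$ of $T$. It is an extension of $\OO$ by $\Z^g$, and $Y$ is the quotient of the contractible space $\wt Y=\R_{>0}\times\X\times\R^g$ by $\wt\OO$. The cones of $P^{\trop}_{d,g}$ give $\wt Y$ a polyhedral structure. The Abel map is linear on each cone, so this structure is locally piecewise linearly isomorphic to the product one. Hence, in a triangulation of $\wt Y$, links of simplices of codimension at least $k+2$ are $k$-connected. Up to homotopy, $\wt Y$ is obtained from the preimage $\wt U$ of $U\cap Y$ by coning off such links. So $\wt U$ is $k$-connected, and the case $k=0$ follows.

Let $k=1$. By Armstrong's theorem \cite{Ar}, $\pi_1(U\cap Y)$ is the quotient of $\wt\OO$ by the normal subgroup generated by the elements with a fixed point in $\wt U$. This subgroup contains every element whose fixed locus in $\wt Y$ has codimension at most $2$.

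Take a trivalent graph with a loop $e$. Reversing $e$ fixes the flows with $\theta(e)\in\{0,\frac12\}$. So it has two lifts with fixed loci of codimension $1$, whose product is a primitive vector of $\Z^g$. Its conjugates generate $\Z^g$. Next take a trivalent graph with two parallel edges whose removal does not disconnect it. Exchanging them has a lift with a fixed locus of codimension $2$.

Thus $\pi_1(U\cap Y)$ is a quotient of $\OO$ in which the inversion of a basis element and the transposition of two basis elements vanish. These normally generate $\OO$, because the transposition of $x_1$ and $x_1x_2^{-1}$ is a Nielsen move composed with an inversion.
\end{proof}

\begin{Thm}\label{thm:two}
The link $L_{d,g}$ is $2$-connected.
\end{Thm}

\begin{proof}
It is simply connected by Theorem \ref{thm:codim}, applied to the origin. We now use integer coefficients. By Lemma \ref{lem:weights}, it suffices to show that $H_i^{BM}$ vanishes for $i\le3$ on each stratum $(\R_{>0}^{E(\Gamma)}\times T(\Gamma))/H$, where $\Gamma$ is pure and $H=\Aut(\Gamma)$.

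Suppose $\Gamma$ is a rose or the dumbbell. The quotient of $T(\Gamma)$ by the reversals of loops is a cube. So the stratum is properly homotopy equivalent to a product with a factor $\R_{\ge0}$, and it has no Borel--Moore homology. Every other $\Gamma$ has at least $4$ edges, except the theta graph.

Write $\R_{>0}^{E(\Gamma)}\cong\R^m\times W$ by taking logarithms, where $m\ge1$ is the number of $H$-orbits of edges and $W$ is a representation with $W^H=0$. Put $R=S^W\wedge T(\Gamma)_+$. We need $\rH_j(R/H)=0$ for $j\le3-m$.

Consider the Leray spectral sequence of the map from the Borel construction to $R/H$. It shows that the map $\rH_j^H(R)\to\rH_j(R/H)$ is onto for $j\le1$. For $j=2$, its cokernel embeds in a group generated by symbols $[y,\gamma]$, where $\gamma\in H$ fixes $y\in R$. A symbol is additive in $\gamma$, and vanishes if $y$ can be joined to the base point in $R^\gamma$.

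The map is zero for $j\le3-m$. If $|E(\Gamma)|\ge4$, this is because $R$ is $(3-m)$-connected. For the theta graph, $\rH^H_2(R)$ is generated by $S^W\times\{\theta\}$ for any flow $\theta$. We choose $\theta$ fixed by the transposition of two edges, and the image then factors through a disc.

It remains to show that the symbols vanish. We may assume that $\gamma$ has prime power order. If $\gamma$ is not transitive on the edges, then $W^\gamma\ne0$, so $R^\gamma$ is connected and the symbol vanishes.

Otherwise $y=(0,\theta)$, the graph has no loops, and $\langle\gamma\rangle$ acts freely on half-edges with at most two orbits. The stabilizers in $\langle\gamma\rangle$ of the two ends of an edge are nested. The smaller one is nontrivial, because valences are at least $3$. It moves the edge to a parallel edge, on which $\theta$ has the same value. The transposition $\tau$ of these two edges fixes $y$, and neither $\tau$ nor $\tau\gamma$ is transitive. So $[y,\gamma]=[y,\tau]+[y,\tau\gamma]=0$.
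\end{proof}

\section{Graphs with an action of a $p$-group}

Let $G\subset\OO$ be a subgroup of order $p^n$. A \emph{$G$-graph} is a marked pure graph whose simplex is preserved by $G$, so that $G$ acts faithfully on the graph. Let $C(G)$ be the chain complex with one generator of degree $|E(\Gamma)/G|$ for each $G$-graph $\Gamma$. Its differential contracts the edge orbits that are forests. Then
\begin{equation}\label{eq:fixed}
\rH_{j-1}(Z^G)=H_j(C(G)),\qquad K^G=Z^G\wedge T^G_+.
\end{equation}
We regard the midpoint of an edge reversed by an element of $G$ as a bivalent vertex.

\subsection{Good graphs}

Let $q$ be the least order of the stabilizer of a point of a $G$-graph. An edge is \emph{thin} if its general point has a stabilizer of order $q$. A \emph{block} is a connected component of the set of points with a larger stabilizer. The \emph{legs} of a block are the thin half-edges attached to it. The stabilizer of a leg is a proper subgroup of that of its base point.

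\begin{Def}
A $G$-graph is \emph{good} if $q=1$ and every block is a tree whose stabilizer is elementary abelian and transitive on its legs.
\end{Def}

\begin{Lem}\label{lem:tree}
Let $H_0$ be a proper subgroup of a finite $p$-group $H$. The $H$-invariant trees with set of legs $H/H_0$ correspond to the chains of subgroups strictly between $H_0$ and $H$, the members of the chain being stabilizers of edges. The complex of these trees is acyclic unless $H_0\supset\Phi(H)$. In that case its homology is $\St(H/H_0)$, in degree $\dim(H/H_0)-1$.
\end{Lem}

\begin{proof}
The group fixes the center of the tree. An element that takes one leg beyond an edge to another leg beyond it must fix that edge. So the tree is determined by the stabilizers along the path from the leg $H_0$ to the center, and contracting an orbit deletes one of them. If $\Phi(H)\not\subset H_0$, the inclusions $H'\subset H'\Phi(H)\supset H_0\Phi(H)$ contract the poset of intermediate subgroups. Otherwise apply the Solomon--Tits theorem.
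\end{proof}

\begin{Prop}\label{prop:good}
The $G$-graphs that are not good span an acyclic subcomplex of $C(G)$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:tree}, an invariant expansion of a good graph is good, so the other graphs span a subcomplex. Every vertex on a thin edge lies on at least two thin half-edges. Hence the thin edges never form a forest, and $q$ is preserved by the differential.

Filter by the number of thin edges. The graded complex contracts only edges inside blocks. It is a direct sum over the simplices of $S$ spanned by the thin edges. Within a summand the legs are canonically identified, and the genera and stabilizers of the blocks are constant.

\emph{Case 1: some block has a cycle, or its stabilizer has more than one orbit of legs.} Fix a $G$-orbit $\Omega$ of legs meeting such a block. In each block that meets $\Omega$, consider the smallest connected subgraph containing all its cycles and the base points of all its legs outside $\Omega$. It is nonempty and invariant under the stabilizer of the block. Partition $\Omega$ into \emph{classes} according to the nearest point $x$ of this subgraph. Each class has at least two legs, because the stabilizer of a base point fixes $x$.

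Call an edge of a block a \emph{stem} if it cuts off a tree whose legs form exactly one class. A stem is adjacent to the corresponding point $x$. The stems, if there are any, form one orbit, and they can be contracted.

If there are no stems, at least two half-edges at $x$ lead to its class. At least two others do not: either $x$ has two half-edges in the subgraph, or by minimality it carries a leg outside $\Omega$, and hence two such legs. So there is a unique invariant expansion by stems. The new edge has the same stabilizer as $x$, so it lies in the block.

Contractions can only merge classes, and stems remain stems while the classes are unchanged. Filter by the number of classes, and then by the number of edges that are not stems. The graded complex pairs each graph with stems with its contraction, so it is acyclic.

\emph{Case 2: every block is a tree with one orbit of legs.} The summand is a tensor product of complexes as in Lemma \ref{lem:tree}. Suppose it is not acyclic. Then the stabilizer of each leg contains the Frattini subgroup of the stabilizer of its block, so it is normal there. By connectedness, all thin edges have the same stabilizer. This group fixes all legs, hence the whole graph, so it is trivial. The graphs in the summand are then good.
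\end{proof}

\subsection{The signature of a good graph}

Let $\Gamma$ be good. Contract each block to a point, and let $\ol\Gamma$ be the quotient by $G$. The images of the blocks are the leaves of $\ol\Gamma$, and the other vertices have valence at least $3$. Let $a=b_1(\ol\Gamma)$, let $G_1,\dots,G_s$ be the stabilizers at the leaves, and let $r_1\ge\dots\ge r_s$ be their ranks.

Counting vertices and edges gives the equation in \eqref{eq:sig}. The preimage $\wt G$ of $G$ in $\Aut(F_g)$ is the group of lifts of $G$ to the universal cover of $\Gamma$, so
\[
\wt G\cong F_a*G_1*\dots*G_s.
\]
By the uniqueness of free decompositions, $a$ and the $r_i$ depend only on $G$.

An invariant flow is a chain on $\ol\Gamma$ with boundary $\mu$ at the vertices that are not leaves. Its value $\theta_i$ towards the $i$-th leaf satisfies $p^{r_i}\theta_i=\mu(v_i)$, where $v_i$ is the contracted block. We call
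\[
k_i:=\theta_i-p^{-r_i}\mu(v_i)\in p^{-r_i}\Z/\Z
\]
the \emph{label} of that leaf. A chain with prescribed boundary exists if and only if the boundary has sum zero. So the components of $T^G$ are torsors under $H_1(\ol\Gamma,\T)$, indexed by the labels with
\begin{equation}\label{eq:labels}
k_1+\dots+k_s=-d/p^n\quad\text{in }\T.
\end{equation}
In particular, $T^G\ne\emptyset$ if and only if $p^{n-r}$ divides $d$.

\begin{Prop}\label{prop:vanish}
If there is no good $G$-graph, then $C(G)$ is acyclic. Otherwise $H_j(C(G))=0$ for $j<a-1+\sum r_i$. If $a\ge1$, this holds for all
\[
j<\beta(G):=a-1+\sum(r_i+1).
\]
\end{Prop}

\begin{proof}
By Proposition \ref{prop:good} we may work in the quotient complex of good graphs. Filter it by the number of thin edges. By Lemma \ref{lem:tree}, the homology of a summand is in degree $|E(\ol\Gamma)|+\sum(r_i-1)$. As $\ol\Gamma$ has at least $s$ vertices, $|E(\ol\Gamma)|\ge a-1+s$.

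Let $a\ge1$, and call \emph{core} the smallest connected subgraph of $\ol\Gamma$ containing all cycles. Partition the leaves into classes according to their nearest point on the core. The graphs having a class with at least two leaves span a subcomplex. It is acyclic: filter by the number of classes, fix one such class in each summand, and pair graphs by inserting its stem, as in Case 1 above. The remaining graphs $\ol\Gamma$ have at least $2s$ vertices, hence at least $a-1+2s$ edges.
\end{proof}

\begin{Cor}\label{cor:lower}
We have $h_p(d,g)\ge c_p(d,g)-2$.
\end{Cor}

\begin{proof}
Suppose $\rH_i(K^G)\neq0$ for a finite $p$-subgroup $G$. By \eqref{eq:fixed} and Proposition \ref{prop:vanish}, there is a good $G$-graph and $T^G\neq\emptyset$. So $G$ has a $p$-signature for $(d,g)$, of cost at most $i+2$. Apply Lemmas \ref{lem:bredon} and \ref{lem:weights}.
\end{proof}

\section{Homology classes from symmetric graphs}

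\subsection{A criterion for nonvanishing}

Let $G\subset\OO$ be a nontrivial finite $p$-subgroup with $T^G\ne\emptyset$, and let $a=\dim T^G$. A \emph{cell} consists of a $G$-graph $\Gamma$, a component $T_0$ of $T(\Gamma)^G$, and an orientation of $\R^{E(\Gamma)/G}\times T_0$. The cells generate the complex $C(G)\otimes H_a(T^G)$.

\begin{Prop}\label{prop:detect}
Let $B\subset\OO$ be a torsion-free subgroup centralizing $G$. Let $z$ be a cycle of degree $j$ in the coinvariants $(C(G)\otimes H_a(T^G))_B$, and let $m\in M_k(G)$. Let $\xi$ be a cell of degree $j$ whose graph $\Gamma$ has no invariant expansion. Put $\delta=j+a+k-1$, and assume that for every proper subgroup $Q\subset G$:
\begin{enumerate}
\item[(a)] $H_i(C(Q))=0$ for $i\le\delta$;
\item[(b)] $|E(\Gamma)/Q|\ge\delta+2$.
\end{enumerate}
Write $z(\xi')$ for the coefficient of a cell $\xi'$ in $z$. If the finite sum
\[
\nu:=\sum_{\gamma\in N_\OO(G)/GB}z(\gamma^{-1}\xi)\,\gamma_*m\ \in M_k(G)
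\]
is nonzero, then $\rH_\delta(L_{d,g})\ne0$.
\end{Prop}

\begin{proof}
The group $B$ acts freely on $K$ away from the base point, and $(K/B)^Q=K^Q/B$ for all $Q\subset G$. The cycle $z$ defines a class in $\rH_{j+a-1}(K^G/B)$. By (a), Equation \eqref{eq:fixed} and Lemma \ref{lem:M}(1), the class $z\otimes m$ lifts to a class $u\in\rH_\delta(K/GB)$. We show that its image in $\rH_\delta(K/\OO)$ is nonzero.

Let $\mathcal N\subset\X$ be the open star of the barycenter of $\Gamma$ in the barycentric subdivision of $S$. Put $K_\Gamma=(Z/(Z\setminus\mathcal N))\wedge T_+$, and let $\pr\colon K\to K_\Gamma$ be the collapse. The formula
\[
c\longmapsto\sum_{G\gamma\in G\backslash\OO}\pr(\gamma c)
\]
has finitely many nonzero terms and defines a chain map $\wt C_*(K/\OO)\to\wt C_*(K_\Gamma/G)$.

Its composition with the map from $\wt C_*(K/GB)$ is a sum of chain maps indexed by the double cosets $G\gamma GB$. The term of $\gamma$ factors through $\wt C_*(K_\Gamma/Q)$, where
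\[
Q=G\cap\gamma GB\gamma^{-1}=G\cap\gamma G\gamma^{-1}.
\]
The space $K_\Gamma/Q$ is an $(|E(\Gamma)/Q|-1)$-fold suspension. So by (b) the term vanishes on $u$ unless $\gamma$ normalizes $G$.

If $\gamma$ normalizes $G$, its term is induced by a map $K/B\to K_\Gamma$ that is equivariant for conjugation by $\gamma$. We have $K_\Gamma^G=S^{j-1}\wedge T^G_+$. Apply the natural map of Lemma \ref{lem:M}(1) and take the coefficient of $\xi$. The term of $\gamma$ sends $u$ to $z(\gamma^{-1}\xi)\gamma_*m$, so the total is $\nu$.
\end{proof}

\begin{Exa}\label{exa:three}
Let $p\ge7$, $g=p^5-2p^4+1$ and $p^4\mid d$. We show that $\pi_3(L_{d,g})\neq0$.

Let $\langle x\rangle*\langle y\rangle$ be the free product of two groups of order $p$. Its commutator subgroup is the fundamental group of the graph $K_{p,p}$. The mod $p$ homology of this subgroup is the $(\Z/p)^2$-module $\F_p[u,v]/(u^{p-1},v^{p-1})$, where $u$ and $v$ are the truncated logarithms of $x$ and $y$. Let $G$ be the quotient of the free product whose commutator subgroup is $\F_p[u,v]/(v-u-u^2,u^3)$. It has order $p^5$.

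An automorphism of $G$ with $x\mapsto x^\alpha$ and $y\mapsto y^\beta$ acts by $(u,v)\mapsto(\alpha u,\beta v)$ and preserves this ideal. Hence $\beta=\alpha=\alpha^2$, and the automorphism is trivial.

Let $\Gamma$ have vertices $G/\langle x\rangle\sqcup G/\langle y\rangle$ and edges $G$. It is a good $G$-graph of genus $g$. Choose labels $k_1\ne k_2$ satisfying \eqref{eq:labels}. The resulting cell $z=\xi$ is a cycle of degree $1$, because its only edge orbit is not a forest. Take $B=1$ and $0\ne m\in M_3(G)$.

For $Q\ne G$, every $Q$-graph has more than $(g-1)/|Q|\ge p-2\geq 5$ edge orbits, so (a) and (b) hold with $\delta=3$. An element of $N_\OO(G)$ fixing $\xi$ up to sign does not exchange the two vertex orbits. Modulo $G$ it fixes an edge, so it is trivial by the previous paragraph. Thus $\nu=m$ and $H_3(L_{d,g})\ne0$. We conclude by Theorem \ref{thm:two} and the Hurewicz theorem.
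\end{Exa}

\subsection{Planar cycles}\label{sec:planar}

Fix a $p$-signature with $n\ge1$ and $a\ge1$, and the following data:
\begin{itemize}
\item an abelian group $G$ of order $p^n$;
\item elementary abelian subgroups $G_i$ of rank $r_i$, with ordered bases, and labels $k_i$ satisfying \eqref{eq:labels};
\item \emph{voltages} $x_0,\dots,x_a\in G$ with sum zero, which together with the $G_i$ generate $G$.
\end{itemize}
In this construction the ranks may be listed in any order. If $s=0$, then $a\ge2$, and we assume that $x_0,x_1,x_2$ each occur only once among the voltages.

Take a disc with $a$ punctures and with $s$ numbered points in cyclic order on its boundary. Form the $G$-cover with monodromy $x_i$ around the $i$-th puncture. Over the $i$-th boundary point, identify each $G_i$-orbit to a point. The result is connected and has fundamental group $F_g$.

Let $B$ be the group of braids that preserve the voltages. If $s=0$, we also require the first two strands to have linking number $0$, which gives a complement to the full twist. The group $B$ is torsion-free. It lifts to the cover, fixing the boundary and commuting with $G$.

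The resulting map $G\times B\to\OO$ is injective. Indeed, $F_g$ has trivial centralizer in $\Aut(\wt G)$, so a braid occurring in the kernel acts on $\wt G=F_a*G_1*\dots*G_s$ by an inner automorphism. It preserves each free factor, and so it is trivial by the faithfulness of the Artin representation and the choice of $B$.

Consider the ribbon graphs of genus $0$ with the following properties. They have $s$ numbered leaves, in cyclic order in an \emph{outer face} of voltage $x_0$. All other vertices are trivalent. The remaining $a$ faces carry the voltages $x_1,\dots,x_a$ in some order.

Each such graph embeds in the disc, uniquely up to isotopy and $B$. Choose a complete flag in each $G_i$, and expand the vertices over the $i$-th leaf to the corresponding trees of Lemma \ref{lem:tree}. With the labels $k_i$ this gives a cell modulo $B$, of degree
\[
j=3a-3+s+\sum r_i.
\]
We orient it by the ribbon structure, followed by the edge orbits of the blocks in order. Let $z$ be the sum of these cells over all such ribbon graphs, with the apartment of the chosen basis inserted in each $G_i$.

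The chain $z$ is a cycle modulo graphs that are not good. Contractions inside blocks cancel because apartments are cycles. Contracting the edge at a leaf gives a graph that is not good. The orbit over a loop is not a forest. All other contractions cancel in pairs, by the two ribbon expansions of a $4$-valent vertex.

The subcomplex of Proposition \ref{prop:good} is a bounded acyclic complex of free $B$-modules. Hence $z$ extends to a cycle in $(C(G)\otimes H_a(T^G))_B$ with the same coefficients on good graphs. We call it $z$ again.

We take $\xi$ to be one of the cells above, with the flags of the ordered bases. We choose the core of its graph $\ol\Gamma$ to be a circle if $a=1$, the theta graph if $a=2$, and $3$-connected if $a\ge3$. We attach the leaves at distinct points of the core, using at least two of its edges if $a\ge2$ and $s\ge2$. The graph of $\xi$ has no invariant expansion.

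The terms of $\nu$ are the ways to identify $\xi$ with a cell in the sum $z$. Each consists of a ribbon structure of genus $0$ on $\ol\Gamma$, an outer face containing the leaves, a numbering of the leaves, and an automorphism $\phi$ of $G$. The conditions are that the labels match, that $\phi$ matches the voltages and the subgroups, and that $\phi^{-1}$ takes each flag of $\xi$ into the corresponding apartment. The term is $\pm\phi_*m$.

By our choice of $\ol\Gamma$, the ribbon structure is the given one ($\epsilon=1$) or its mirror image ($\epsilon=-1$), once the outer face is fixed. The mirror image negates the voltages. If $s\ge2$ or $a=1$, the outer face is the given one, so
\begin{equation}\label{eq:outer}
\phi(x_0)=\epsilon x_0,
\end{equation}
and the leaves are renumbered by a rotation if $\epsilon=1$ and by a reflection if $\epsilon=-1$.

\begin{Lem}\label{lem:sub}
Let $Q\subset G$ be a subgroup of index $\kappa>1$, and let $\Gamma$ be the graph of $\xi$. Then $|E(\Gamma)/Q|\ge j+(p-1)A$. Moreover, $H_i(C(Q))=0$ for
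\[
i<\kappa(a-1)+\beta_1+\dots+\beta_s,
\]
where $\beta_l\ge r_l+p-2$ for all $l$. If $r_l=1$, then $\beta_l=2\kappa$ when $G_l\subset Q$, and $\beta_l=\kappa(1-1/p)$ otherwise.
\end{Lem}

\begin{proof}
The core of $\ol\Gamma$, subdivided at the attaching points, has $3a-3+s\ge A$ edges. The orbit over each of them splits into at least $p$ orbits under $Q$. This proves the first statement.

Put $p^{e_l}=[G_l:G_l\cap Q]$. Contract the blocks of $\Gamma$ and take the quotient by $Q$. Over the $l$-th leaf there are $\kappa p^{-e_l}$ vertices, with stabilizers of rank $r_l-e_l$. The first Betti number $a'$ of the quotient satisfies
\[
a'-1=\kappa(a-1)+\sum_l(\kappa-\kappa p^{-e_l})\ge0.
\]
This gives the free decomposition of $\wt Q$. Proposition \ref{prop:vanish} yields the bound, with $\beta_l=\kappa+(r_l-e_l)\kappa p^{-e_l}$ if $e_l<r_l$, and $\beta_l=\kappa-\kappa p^{-e_l}$ if $e_l=r_l$. The inequalities follow from $\kappa\ge\max(p,p^{e_l})$.
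\end{proof}

\subsection{Large primes}

\begin{Prop}\label{prop:large}
Let $p\ge11$. If there is a $p$-signature with $n\ge1$, $a\ge1$ and $(p-6)A\ge3r+9$, then
\[
h_p(d,g)\le4A+\sum r_i+3r+6.
\]
\end{Prop}

\begin{proof}
\emph{The data.} Let $G=\langle b_0\rangle\times G_1$, where $b_0$ has order $p^{n-r}$ and $G_1$ has basis $b_1,\dots,b_r$. We omit $b_0$ if $n=r$, and $G_1$ if $r=0$. Put
\[
x=b_0+b_1+\dots+b_r,\qquad y_l=b_1+\dots+b_{\min(r,\,l(p-1))}\quad(l\ge1).
\]
For $i\ge2$, let $G_i$ have the ordered basis $y_{i-1},b_{r-r_i+2},\dots,b_r$.

Let $u$ be the number of $l\ge1$ with $l(p-1)<r$. If $a=1$, the voltages are $x,-x$. If $a\ge2$, they are $x,2x,-3x$, then $y_l$ and $-y_l$ for $\max(s,1)\le l\le u$, and then zeros. There are enough faces: the hypothesis gives $A>3u$, so $a\ge2(u-s+1)+2$ whenever $u\ge s\ge1$. Thus each $y_l$ with $l\le u$ occurs as a voltage or as a first basis vector.

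If $s\ge2$, choose $k_1$ and $k_2$ distinct and nonzero, and $k_i=0$ for $i\ge3$. This is compatible with \eqref{eq:labels}. Then no term of $\nu$ renumbers the leaves, and $\epsilon=1$ if $s\ge3$.

Let $m$ be a class given by Lemma \ref{lem:M}(2) for the basis $(b_l)$ of $G/pG$ and a product $t$ of generators $t_l$. We choose their degrees below. The class $t_1$ has degree $3$ or $5$, and the others have degree $1$ or $2$. If $r=0$, it is $t_0$ that has degree $3$ or $5$. So $m$ has degree $k\le3r+6$, and
\[
\delta=4a-4+s+\sum r_i+k\le4A+\sum r_i+3r+6.
\]
By Lemma \ref{lem:sub}, $H_i(C(Q))=0$ for $i<(p-2)A+\sum r_i$. The hypothesis now gives both (a) and (b).

\emph{The sum $\nu$.} We map $\nu$ to $\St(G/pG)\otimes H_*(B(G/pG))$. There we take the coefficient of $F\otimes t$, where $F$ is the flag of the ordered basis $b_0,b_r,\dots,b_1$. Consider a term that contributes.

The map $\phi^{-1}$ preserves $G_1$, and it takes both $F$ and the flag of $b_1,\dots,b_r$ to coordinate flags. So it preserves $\langle b_0\rangle$, and it permutes the lines $\langle b_l\rangle$ for $l\ge1$, which are intersections of members of the two flags. If $a\ge2$, then $\epsilon\phi$ permutes the voltages with all coordinates nonzero, which are $x,2x,-3x$. Since $p\ge11$, it fixes $x$, and the outer face is the given one. If $a=1$, the same holds by \eqref{eq:outer}. Hence $\epsilon\phi$ fixes $b_0$ and acts on $b_1,\dots,b_r$ by a permutation $\sigma$.

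Since $\sigma$ preserves the degrees of the $t_l$, it fixes $1$. It fixes each $y_l$ that is a voltage, by the size of its support. It also fixes $y_{i-1}$, the only basis vector of $G_i$ that involves $b_1$. So it preserves $\{r-r_i+2,\dots,r\}$.

Let $\Sigma$ be the group of permutations that fix $1$ and preserve all these sets and the supports of all these $y_l$. It is a product of symmetric groups on sets of size less than $p$, so its order is prime to $p$. Conversely, every $\sigma\in\Sigma$ gives exactly one term with $\epsilon=1$. If $s\le2$, it also gives exactly one with $\epsilon=-1$.

The signs coming from the apartments form a character of $\Sigma$, which on each factor is trivial or the sign character. We give the corresponding $t_l$ degree $2$ in the first case and degree $1$ in the second. Then all the terms with $\epsilon=1$ are equal.

Passing to $\epsilon=-1$ multiplies a term by a fixed orientation sign and by the eigenvalue of $-1\in\Aut(G)$ on $t$. Inversion acts by $+1$ on $H_3(B\Z/p)$ and by $-1$ on $H_5(B\Z/p)$. We choose between the degrees $3$ and $5$ so that the total factor is $+1$. The coefficient is then $\pm|\Sigma|$ or $\pm2|\Sigma|$, and Proposition \ref{prop:detect} applies.
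\end{proof}

\subsection{Small primes}

We use two operations on $p$-signatures. Both preserve \eqref{eq:sig}.
\begin{itemize}
\item \emph{Descent}, for $n\ge1$: lower $n$ and every $r_i$ by $1$, discard the ranks that become $0$, and replace $a$ with $pA+1-s$. The new $a$ is at least $1$, and the new $A$ is at most $pA$.
\item \emph{Exchange}, for $n\ge1$ and $a\ge p$: lower $a$ by $p-1$ and add $p$ ranks equal to $1$.
\end{itemize}

\begin{Prop}\label{prop:small}
If $p\le7$, then $h_p(d,g)=O(c_p(d,g))$.
\end{Prop}

\begin{proof}
Start with a signature of cost $c=c_p(d,g)$, and let $L$ be a large absolute constant. Descend until $A\ge Lc$ or $n\le2$. At that point $A\le pLc$. If $n\le2$, then $g=O(c)$ and Lemma \ref{lem:top} applies. Otherwise exchange until $1\le a\le p-1$. The number $s_1$ of ranks equal to $1$ is now at least $(L-1)c-p$, and it is $O(Lc)$. The other ranks have sum at most $c$.

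Put $\rho=\max(r,3)$ and $G=\Z/p^{n-\rho+1}\times(\Z/p)^{\rho-1}$. Let $x_0$ generate the first factor, let $x_1=-x_0$, and let the other voltages vanish. Choose any labels satisfying \eqref{eq:labels}, and choose the subgroups of rank at least $2$ arbitrarily.

Fix a basis $b_1,\dots,b_\rho$ of the $p$-torsion subgroup $G[p]$, and put $U=\langle b_1,b_2,b_3\rangle$. Among the subgroups of rank $1$, use once each of the lines $\langle b_l\rangle$ and $\langle\sum b_l\rangle$ that is not in $U$. Distribute the rest among the $\lambda=p^2+p+1$ lines of $U$, with pairwise distinct multiplicities between $N$ and $N+2\lambda$, for a suitable $N$. For large $L$ we have $N>c$. Number the leaves so that equal subgroups are consecutive.

In a term of $\nu$, the renumbering preserves the lengths of the runs of equal subgroups. So it preserves each of the three longest runs. Hence it is the identity and $\epsilon=1$. Then $\phi$ preserves every $G_i$, so it is a scalar on $G[p]$. It fixes $x_0$ by \eqref{eq:outer}, so it is the identity. Thus $\nu=\pm m$, and by Lemma \ref{lem:M}(2) we can take $m\ne0$ of degree $2\rho$. We get
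\[
\delta\le2\lambda N+O(c),
\]
where the implied constant does not depend on $L$.

Let $Q$ have index $\kappa>1$. We claim that the numbers $\beta_l$ of Lemma \ref{lem:sub}, summed once over the lines of $U$, give at least $2\lambda+1$.
\begin{itemize}
\item If $\kappa=p$, at least $p+1$ of the lines lie in $Q$. The sum is at least $2p(p+1)+p^2(p-1)\ge2\lambda+2$.
\item If $\kappa=p^2$, every line contributes at least $2$, and some line lies in $Q$ and contributes at least $8$.
\item If $\kappa\ge p^3$, every line contributes at least $4$.
\end{itemize}
So $H_i(C(Q))=0$ for $i<(2\lambda+1)N$, and (a) holds for large $L$. Condition (b) holds for large $L$ too, since then $A\ge a+2\rho+1$. Proposition \ref{prop:detect} gives $h_p\le\delta=O(c)$.
\end{proof}

\section{The connectivity of the link}

\subsection{The main theorem}

We first estimate the cost. We say that a property holds for \emph{almost all} $g$ if it holds outside a set of density zero.

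\begin{Lem}\label{lem:cost}
The following properties hold.
\begin{enumerate}
\item We have $c_p^+\le pc_p$, and $c_p^+=c_p$ if $p-1$ does not divide $g$.
\item For fixed $p$ we have $c_p(d,g)=O(\log^2g)$, uniformly in $d$.
\item Only $O(N^{4/5})$ genera $g\le N$ admit, for some $p$ and $d$, a $p$-signature with $n\ge2$ and cost at most $\frac1{100}\log^2N$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $a=0$, one descent gives $a=(p-1)(s-1)\ge1$ and multiplies the cost by at most $p$. Reducing \eqref{eq:sig} modulo $p-1$ gives $a\equiv g$. This proves (1).

For (2), let $g$ be large and take the largest $n$ with $(g-1)/p^n\ge2pn$. Put $A=\lceil(g-1)/p^n\rceil+1$. The number $Ap^n-g$ lies in $[0,2p^n)$, so it is a sum of fewer than $2pn$ powers $p^b$ with $0\le b<n$. Adding the term $1$ gives a signature with $r=n$ and $s\le2pn\le A$. It is a signature for every $d$, and its cost is $O(p^2n+pn^2)$.

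For (3), the positive number $(g-1)/p^n=a-1+\sum(1-p^{-r_i})$ is at least $\frac14$. So $p\le2\sqrt N$ and $n=O(\log N)$. The number of partitions of an integer $k$ is at most $e^{\pi\sqrt{2k/3}}$. Hence there are $O(N^{0.26})$ choices for $a$ and the $r_i$.
\end{proof}

\begin{Thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $p$, $d$ and $g\ge2$,
\[
c_p(d,g)-2\le h_p(d,g)\le C\,c_p^+(d,g).
\]
Moreover, for every odd $g$ and almost every even $g$, we have for all $d$
\[
\tfrac12\,c(d,g)\le h(d,g)\le C\,c(d,g).
\]
\end{Thm}

\begin{proof}
The first lower bound is Corollary \ref{cor:lower}. The second follows from it, since $h\ge3$ by Theorem \ref{thm:two}.

For $p\le7$, the first upper bound is Proposition \ref{prop:small}. Let $p\ge11$, and start with a signature with $a\ge1$ and cost $c_p^+$. Descend until $(p-6)A\ge3r+9$ or $n=0$. If a descent takes place, the last one produces
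\[
A\le\frac{p}{p-6}(3r+9)\le\frac{11}5(3c_p^++9).
\]
So $A=O(c_p^+)$ in all cases. If $n=0$, then $g=A+1$ and Lemma \ref{lem:top} applies. Otherwise Proposition \ref{prop:large} applies.

If $g$ is odd, then $c_p^+=c_p$ for every odd $p$, and $c_2^+\le2c_2$. This gives the second upper bound.

Finally, let $\sqrt N\le g\le N$. If $c>\frac1{100}\log^2N$, then $h\le h_2=O(\log^2g)=O(c)$. Otherwise consider a signature of cost $c$. If it has $a\ge1$, we are done. If $a=0$ and $n\ge2$, then $g$ lies in the set of Lemma \ref{lem:cost}(3). If $a=0$ and $n=1$, then $g=(s-1)(p-1)$ with $s\le\log^2N$. By Chebyshev's bound this accounts for $O(N\log\log N/\log N)$ genera. These two sets do not depend on $d$, and they have $o(N)$ elements.
\end{proof}

\begin{Cor}\label{cor:arith}
The following properties hold.
\begin{enumerate}
\item We have $3\le h(d,g)=O(\log^2g)$, uniformly in $d$.
\item For each fixed $p$ and almost all $g$, the number $h_p(d,g)$ has order $\log^2g$, uniformly in $d$.
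\item Let $g=2^e+1$. Then $h_2(0,g)$ is bounded, while $h_2(d,g)$ has order $e^2$ for odd $d$. In particular, $L_{0,g}$ and $L_{1,g}$ are not homotopy equivalent for large $e$.
\end{enumerate}
\end{Cor}

\begin{proof}
Items (1) and (2) follow from Theorems \ref{thm:two} and \ref{thm:main} and Lemma \ref{lem:cost}. For (2), note that a signature with $n\le1$ has cost at least $(g-1)/p$.

For $d=0$, the signature with $n=e$, $a=2$, $s=0$ has cost $2$. Let $d$ be odd, so that every $2$-signature has $r=n$. If $n\le e/2$, its cost is at least $2^{e/2}$. Otherwise let $1\le k\le e/2$. The powers $2^{n-r_i}$ smaller than $2^k$ include $1$, and their sum is divisible by $2^k$. So there are at least $k+1$ of them. Summing over $k$ gives $\sum r_i\ge e^2/8$. The upper bound follows from Lemma \ref{lem:cost}(2).
\end{proof}

\subsection{Final comments}\label{sec:final}

Theorem \ref{thm:main} falls short of determining the order of $h(d,g)$ for every even genus. The only obstacle is a cheapest signature with $a=0$ and $p$ large, which forces $p-1$ to divide $g$. For such a signature the quotient graph is a tree. The group $G$ may then have automorphisms that act by scalars on $G/\Phi(G)$ and make the sum $\nu$ vanish in low degrees. Example \ref{exa:three} shows that they can sometimes be avoided, but we have not classified the signatures for which this is possible.

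We also do not know whether the bound $O(\log^2g)$ for $h(d,g)$ is attained infinitely often. By Theorem \ref{thm:main}, for odd $g$ this is a question about the arithmetic function $c(d,g)$ alone.

\end{document}
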